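\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbf K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond endoscopy for the Asai L-function]{Beyond Endoscopy for the Asai L-function: A short proof by lattice summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kuznetsov trace formula, beyond endoscopy, quadratic base change}

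\begin{abstract}
Herman averaged the Kuznetsov formula of a real quadratic field over the Fourier coefficients of rational index. Up to an error $O(X^{-M})$, he obtained the Kuznetsov formula over $\Q$ with quadratic nebentypus. We give a short proof of both the cuspidal and the continuous part of this theorem, correcting a summation condition and some normalizations in its statement.

By Galois descent, the moduli of the Kloosterman sums run over the primitive vectors of certain lattices. The factor $\zeta(2s)$ of the Asai L-function supplies the other vectors, and Poisson summation then gives the main term and the error term together.
\end{abstract}
\maketitle

\section{Introduction}

Langlands \cite{L} proposed to detect functorial transfers by inserting the coefficients of an L-function into a trace formula and extracting the contribution of the pole. Sarnak \cite{S} suggested the Kuznetsov formula for this purpose. Venkatesh \cite{V} carried out the plan for the symmetric square, and Herman did so for the Rankin--Selberg L-function \cite{H1} and the Asai L-function \cite{H}. We are concerned with the last case.

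Let $\K=\Q(\sqrt D)$ be a real quadratic field, and let $\Pi$ be a cuspidal representation of $PGL_2$ over $\K$ with Hecke eigenvalues $\lambda_\Pi$. Its Asai L-function is
\[
L(s,\Pi,\mathrm{Asai})=\zeta(2s)\sum_{n\ge1}\lambda_\Pi(n)n^{-s}.
\]
By Mellin inversion, the analytic behavior of this series is reflected in the sums
\[
\frac1X\sum_{j,n\ge1}g(j^2n/X)\lambda_\Pi(n),\qquad g\in C_0^\infty(\R^+).
\]
A pole at $s=1$ corresponds to a constant main term, and the absence of other poles to an error $O(X^{-M})$ for every $M$.

The main theorem of \cite{H}, Theorem 6.1 there, evaluates the spectral average of these sums with such an error. The main term is a sum over the cusp forms of level $D$ and quadratic nebentypus, with Maass's theta forms left out. Those forms, and the Eisenstein series over $\Q$, come instead from the continuous spectrum over $\K$. This is how quadratic base change appears in beyond endoscopy.

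We reprove that theorem, as Theorem \ref{main} below, for the same fields, indices and test functions and with the same error term. The printed statement needs some corrections, which we list after the theorem. The passage from the average to individual representations, made in \cite[\S14]{H} under an additional hypothesis, is a separate matter that we do not revisit.

\section{Comparison with earlier work}

Asai \cite{A} and Flicker \cite{F} continued the L-function by an integral representation. Saito and Langlands established base change by a twisted trace formula (see \cite{La}), and Ye \cite{Y} by a relative trace formula. These are the facts that Theorem \ref{main} is designed to detect, and we use none of them. Ye's comparison is the closest to ours, but it starts from the period, that is, from the residue at $s=1$, and says nothing about the error term. Recently Li and Qi \cite{LQ} applied Poisson summation to the Petersson formula over $\K$ in order to study central Asai L-values. The only earlier proof of the theorem itself that we know of is Herman's.

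We keep his outline: Poisson summation in $n$, passage to residue classes of norm one, and a contour shift for the Eisenstein series. The savings are in two places.

First, the core of \cite{H} is an asymptotic formula for a sum over moduli subject to congruence and non-congruence conditions \cite[\S\S8, 10]{H}. It is obtained by a decomposition according to greatest common divisors, three M\"obius inversions, an expansion in Dirichlet characters and a computation of local densities. We show that the sum is simply a sum over a lattice, so that all of these steps disappear.

Second, \cite{H} imports a convolution theorem for Bessel transforms, which is one of the main results of \cite{H1}, and an exponential sum identity of Zagier \cite{Z}. We prove the first by a change of variable and the second by completing a square.

The ingredients have precedents. The map $\gamma\mapsto\gamma\gamma'^{-1}$ is the standard model of the symmetric space $SL_2(\K)/SL_2(\Q)$, and its values are essentially the skew-Hermitian matrices of \cite{Z,HZ}. Using $\zeta(2s)$ to pass from primitive vectors to all vectors is the classical way to turn an Eisenstein series into an Epstein zeta function. The convolution theorem is an oscillatory form of Macdonald's product formulas \cite[\S\S13.7, 13.71]{W}, one of which is also used in \cite{LQ}, and our change of variable imitates the classical proof for $K_\nu$.

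\section{Plan of the paper}

Section \ref{prelim} states the two Kuznetsov formulas and Section \ref{result} the theorem. Section \ref{descent} contains the descent lemma. Sections \ref{geom}--\ref{zag} evaluate the geometric side, Section \ref{conv} proves the convolution theorem, and Section \ref{cont} treats the Eisenstein series. The proof ends in Section \ref{final}. Besides the results quoted in Section \ref{prelim}, we use Milgram's formula for Gauss sums, the Mehler--Sonine integral for $J_\nu$, and the classical bounds for Hecke L-functions.

\section{Preliminaries}\label{prelim}

As in \cite{H}, the discriminant $D\equiv1\pmod4$ is prime and $\K$ has class number one. Let $\chi$ be the quadratic character modulo $D$; it is even. Write $x'$ for the conjugate of $x\in\K$, and put $\N x=xx'$, $\Tr x=x+x'$ and $e(t)=e^{2\pi it}$. With $\delta=\sqrt D$ and $\vartheta=(1+\delta)/2$, the ring of integers is $\OO=\Z\oplus\Z\vartheta$, and $x\equiv x'\pmod\delta$ for $x\in\OO$. Under $x\mapsto(x,x')$ it is a lattice in $\R^2$ with covolume $\sqrt D$ and dual $\delta^{-1}\OO$. The fundamental unit $\epsilon>1$ has norm $-1$. Hence every nonzero ideal has a totally positive generator, and every totally positive unit is a square.

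\subsection{Bessel transforms}
For $x>0$ let
\[
B_\nu(x)=\frac{J_{-2\nu}(x)-J_{2\nu}(x)}{2\sin\pi\nu},\qquad
h(U,\nu)=\int_0^\infty U(x)B_\nu(x)\frac{dx}x .
\]
The kernel is even and entire in $\nu$. The parameter $\nu$ corresponds to the Casimir eigenvalue $\frac14-\nu^2$. A holomorphic form of even weight $\kappa$ thus has $\nu=\frac{\kappa-1}2$, and then $B_\nu=i^\kappa J_{\kappa-1}$. Define a measure $d^*\nu$ by
\[
\int\varphi(\nu)\,d^*\nu=2\int_\R\varphi(it)\,t\tanh(\pi t)\,dt+2\sum_{\kappa=2,4,\dots}(\kappa-1)\varphi\Big(\frac{\kappa-1}2\Big).
\]
The Sears--Titchmarsh inversion formula \cite[Appendix B.5]{I} reads
\begin{equation}\label{ST}
U(x)=\int h(U,\nu)B_\nu(x)\,d^*\nu,\qquad U\in C_0^\infty(\R^+).
\end{equation}
For $V_1,V_2\in C_0^\infty(\R^+)$ put
\[
(V_1*V_2)(z)=\frac1\pi\int_0^\infty\!\!\int_0^\infty V_1(x)V_2(y)\cos\Big(\frac{xy}{2z}+\frac{zx}{2y}+\frac{zy}{2x}\Big)\frac{dx}x\frac{dy}y .
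\]
We prove the following in Section \ref{conv}.

\begin{prop}\label{bessel}
The functions $h(V_j,\nu)$ are entire, and they decay rapidly in vertical strips and along $\frac12+\Z$. The function $W=V_1*V_2$ satisfies $h(W,\nu)=h(V_1,\nu)h(V_2,\nu)$ for all $\nu\in\mathbb C$, and
\[
\int h(W,\nu)B_\nu(z)\,d^*\nu=W(z),\qquad
\int h(W,\nu)\,d^*\nu=\int_0^\infty V_1(x)V_2(x)\frac{dx}x .
\]
\end{prop}

\subsection{The Kuznetsov formula over $\K$}
Let $\Pi$ run over the cuspidal representations of $PGL_2$ over $\K$ that are unramified at all finite places. Write $\nu_\Pi=(\nu_1,\nu_2)$ for the spectral parameter, and set
\[
c_n(\Pi)=\Big(\frac{8\pi^2}{D\,L(1,\Ad\Pi)}\Big)^{1/2}\lambda_\Pi(n),\qquad h(V,\nu_\Pi)=h(V_1,\nu_1)h(V_2,\nu_2).
\]
Hecke eigenvalues are normalized unitarily and depend only on the ideal $(n)$. L-functions carry no gamma factors.

For $k\in\Z$ put $\mu_k=\pi k/(2\log\epsilon)$ and $\omega_k(x)=\sgn(\N x)^k|x/x'|^{i\mu_k}$. This character is trivial on units, so it is a character of ideals. It is trivial on $\Q^\times$, and $\omega_k(\fa')=\omega_{-k}(\fa)$. Thus $L_k(s):=L(s,\omega_k^2)$ satisfies $L_k=L_{-k}$. The continuous spectrum contribution is
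\begin{gather*}
CSC^\K_{n,l}=\frac{4\pi}{D\,L(1,\chi)}\sum_{k\in\Z}\int_\R\frac{h(V_1,it+i\mu_k)h(V_2,it-i\mu_k)}{|L_k(1+2it)|^2}\lambda_{k,it}(n)\lambda_{k,it}(l)\,dt,\\
\text{where}\qquad\lambda_{k,\nu}(n)=\sum_{\fb\fc=(n)}\omega_k(\fb/\fc)\,\N(\fb/\fc)^\nu .
\end{gather*}
For totally positive $n,l\in\OO$, the Kuznetsov formula \cite{BMP,BM} is
\begin{multline}\label{KK}
\sum_\Pi h(V,\nu_\Pi)c_n(\Pi)\overline{c_l(\Pi)}+CSC^\K_{n,l}\\
=\frac12\sum_{0\ne c\in\OO}\frac{S(n,l;c)}{|\N c|}V_1\Big(\frac{4\pi\sqrt{nl}}{\delta|c|}\Big)V_2\Big(\frac{4\pi\sqrt{n'l'}}{\delta|c'|}\Big).
\end{multline}
Here $S(n,l;c)=\sum_{d\in(\OO/c)^\times}e\big(\Tr\frac{nd+l\bar d}{\delta c}\big)$ and $d\bar d\equiv1\pmod c$.

\subsection{The Kuznetsov formula over $\Q$}
Let $f$ run over the cuspidal newforms of level $D$ and nebentypus $\chi$, both Maass forms of weight zero and holomorphic forms of even weight. There are no oldforms. Put $\tau_\nu(m)=\sum_{uv=m}\chi(u)(u/v)^\nu$ and
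\[
c_m(f)=\Big(\frac{2\pi}{D\,L(1,\Ad f)}\Big)^{1/2}\lambda_f(m),\qquad
CSC^\Q_{m,1}(\varphi)=\frac2D\int_\R\frac{\varphi(it)\tau_{it}(m)}{|L(1+2it,\chi)|^2}\,dt .
\]
Let $\varphi$ be even and entire, with rapid decay in vertical strips and along $\frac12+\Z$. Let $m\ge1$ be prime to $D$. The Kuznetsov formula \cite[\S\S7--8]{KL} and the Petersson formulas \cite[Proposition 14.5]{IK} add up to
\begin{multline}\label{KQ}
\sum_f\varphi(\nu_f)c_m(f)\overline{c_1(f)}+CSC^\Q_{m,1}(\varphi)\\
=\frac{\mathbf 1_{m=1}}{2\pi}\int\varphi(\nu)\,d^*\nu+\sum_{q\ge1,\ D|q}\frac{S_\chi(m,1;q)}q\int\varphi(\nu)B_\nu\Big(\frac{4\pi\sqrt m}q\Big)d^*\nu,
\end{multline}
where $S_\chi(m,1;q)=\sum_{b\in(\Z/q)^\times}\chi(b)e((m\bar b+b)/q)$. Both trace formulas converge absolutely.

Among the $f$ are Maass's theta forms $\theta_k$, $k\ge1$ (see \cite{M,HK}). They satisfy
\begin{equation}\label{theta}
\nu_{\theta_k}=i\mu_k,\qquad\lambda_{\theta_k}(m)=\sum_{\N\fa=m}\omega_k(\fa),\qquad L(s,\Ad\theta_k)=L(s,\chi)L_k(s).
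\end{equation}

\begin{remark}
The references state the trace formulas with Fourier coefficients, so we record the conversion. For a form of norm one with Fourier terms $\varrho(n)\sqrt yK_\nu(2\pi|n|y)e(nx)$, the weight $|c_1|^2$ is $\pi|\varrho(1)|^2/\cos\pi\nu$. Over $\K$, with the product expansion at the frequencies $n/\delta$, it is $\pi^2D|\varrho(1)|^2/(\cos\pi\nu_1\cos\pi\nu_2)$. The Rankin--Selberg formula for the norm turns these into the weights above.

For the Eisenstein series at each of the two cusps of $\Gamma_0(D)$, the first expression equals $4\pi D^{-1}|L(1+2it,\chi)|^{-2}$, and the spectral measure is $dt/4\pi$. For the Eisenstein series over $\K$, the second equals $16\pi^2|L_k(1+2it)|^{-2}$, and the measure is $dt/(8\pi\sqrt D\log\epsilon)=dt/(4\pi DL(1,\chi))$.
\end{remark}

\section{The main result}\label{result}

\begin{theorem}\label{main}
Let $V_1,V_2,g\in C_0^\infty(\R^+)$ with $\int_0^\infty g(x)\,dx=1$, and put $\varphi(\nu)=h(V_1*V_2,\nu)$. Let $l\in\OO$ be prime to $D$. Let $r$ run over the positive rational integers dividing $l$, and put $m_r=|ll'|/r^2$. The following hold for all $M\ge0$ and $X\ge1$.
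\begin{enumerate}
\item \textup{(Cuspidal part)}
\begin{multline*}
\frac1X\sum_{j,n\ge1}g(j^2n/X)\sum_\Pi h(V,\nu_\Pi)c_n(\Pi)\overline{c_l(\Pi)}\\
=2\pi\sum_{r|l}\ \sum_{f\notin\{\theta_1,\theta_2,\dots\}}\varphi(\nu_f)c_{m_r}(f)\overline{c_1(f)}+O(X^{-M}).
\end{multline*}
\item \textup{(Continuous part)}
\begin{multline*}
\frac1X\sum_{j,n\ge1}g(j^2n/X)\,CSC^\K_{n,l}\\
=2\pi\sum_{r|l}\Big(\sum_{k\ge1}\varphi(i\mu_k)c_{m_r}(\theta_k)\overline{c_1(\theta_k)}+CSC^\Q_{m_r,1}(\varphi)\Big)+O(X^{-M}).
\end{multline*}
\end{enumerate}
The implied constants depend only on $D,l,V_1,V_2,g$ and $M$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 6.1]{H}, where $f$ and $\theta_k$ are written $\pi_D$ and $\pi_{D,\mu_k}$, with the following corrections.

(a) The printed condition on $r$ is $r^2\mid ll'$. It has to be $r\mid l$, as it is in \cite[Proposition 11.1]{H}. For instance, if $(l)=\fp^2$ with $\fp$ above a split prime $p$, the printed condition admits $r=p$. The resulting extra term in (2) is positive when $V_2=\overline{V_1}\ne0$.

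(b) As in \cite{H}, the coefficients are the ones that occur in the trace formulas, and we have made their constants explicit. We have also restored the factor $\delta$ in the arguments of $V_1,V_2$ in \eqref{KK}, and the sign in $\omega_k$.

(c) The kernel of the convolution is written as an exponential in \cite{H}. Opposite frequencies combine to give its real part. We have scaled it so that $h(V_1*V_2,\nu)=h(V_1,\nu)h(V_2,\nu)$, which is the relation used in \cite[\S13.2]{H}.
\end{remark}

Both sides of (1) and (2) depend only on the ideal $(l)$. From now on we take $l$ totally positive and $M\ge2$ an integer, and we write $W=V_1*V_2$.

\section{A number-theoretic lemma}\label{descent}

For $a\in\Z$, let $\mathcal C_a$ be the set of coprime pairs $(c,d)\in\OO^2$ with
\[
c\ne0,\qquad dc'-cd'=a\delta,
\]
where $d$ is taken modulo $c\Z$ (and not modulo $c\OO$). For $a\ne0$ put
\[
R_a=\{\rho\in\OO/a\delta\OO:\ \rho\equiv1\ (\mathrm{mod}\ \delta),\ \ \N\rho\equiv1\ (\mathrm{mod}\ aD)\}.
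\]
Since $\Tr(\delta\OO)\subset D\Z$, norms and traces of classes modulo $a\delta$ are well defined modulo $aD$. A vector of a lattice is \emph{primitive} if it belongs to a $\Z$-basis.

\begin{lemma}\label{lattice}
Let $a\ne0$. There are lattices $\Lambda_\rho\subset\OO$ of index $|a|$, for $\rho\in R_a$, and a bijection $(c,d)\mapsto(\rho,c)$ from $\mathcal C_a$ onto
\[
\{(\rho,c):\ \rho\in R_a,\ c\text{ a primitive vector of }\Lambda_\rho\},
\]
under which $\bar d\equiv(c'-\rho c)/(a\delta)\pmod c$.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}\alpha&\beta\\c&d\end{smallmatrix}\right)\in SL_2(\OO)$ with $dc'-cd'=a\delta$, and put $\rho=\alpha d'-\beta c'$. Multiplying out, and using $\gamma\equiv\gamma'\pmod\delta$, we see that $\gamma\gamma'^{-1}$ has the form
\begin{equation}\label{Amat}
A=\begin{pmatrix}\rho&b\delta\\-a\delta&\rho'\end{pmatrix},\qquad b\in\Z,\quad\rho\equiv1\ (\mathrm{mod}\ \delta),\quad\N\rho+abD=1 .
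\end{equation}
Two matrices give the same $A$ exactly when they lie in the same coset $\gamma SL_2(\Z)$.

Every $A$ as in \eqref{Amat} occurs. Indeed $AA'=1$ and $A\equiv1\pmod\delta$. So $\sigma v=Av'$ is a conjugate-linear involution of $\OO^2$ with $\sigma v\equiv v\pmod\delta$. Let $Y$ be its group of fixed vectors. For $v\in\OO^2$, both $v_1=(v-\sigma v)/\delta$ and $v-\vartheta v_1$ lie in $Y$. Hence $\OO^2=Y\oplus\vartheta Y$, and a $\Z$-basis of $Y$ forms the columns of a matrix $\gamma\in GL_2(\OO)$ with $A\gamma'=\gamma$. The unit $\det\gamma$ equals its conjugate, so it is $\pm1$. We make it $1$ by changing the sign of a column if necessary.

The matrices with the same bottom row as $\gamma$ are $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\gamma$ with $x\in\OO$, and for these $\rho$ becomes $\rho-a\delta x$. As $\rho$ determines $b$, it follows that $R_a$ parametrizes the $SL_2(\Z)$-orbits of coprime rows $(c,d)$ with $dc'-cd'=a\delta$.

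Such an orbit consists of all bases, with one orientation, of the lattice $\Lambda_\rho=\Z c+\Z d$. This lattice has covolume $|dc'-cd'|=|a|\sqrt D$, hence index $|a|$. An oriented basis $(c,d)$ with $d$ taken modulo $c\Z$ is the same thing as a primitive vector $c$. Finally, $\alpha\equiv\bar d\pmod c$ and
\[
\rho c=\alpha cd'-(\alpha d-1)c'=c'-\alpha a\delta.\qedhere
\]
\end{proof}

\section{The geometric side of the trace formula}\label{geom}

Let $\mathcal L(X)$ be the sum of the left sides of (1) and (2) in Theorem \ref{main}. Apply \eqref{KK} and open the Kloosterman sums; all sums are then finite. The variable $n$ appears in a smooth compactly supported weight $\Psi(n)$ and in $e(n\xi)$, where
\[
\xi=\Tr\frac d{\delta c}=\frac{dc'-cd'}{\delta\,\N c}.
\]
Poisson summation gives $\sum_n\Psi(n)e(n\xi)=\sum_{m\in\Z}\int\Psi(t)e(t(\xi+m))\,dt$. Replacing $d$ by $d+m\vartheta c$ replaces $\xi$ by $\xi+m$. So the sums over $m$ and over $d$ modulo $c\OO$ merge into one absolutely convergent sum over $d$ modulo $c\Z$. We sort the terms by the integer $a=(dc'-cd')/\delta$ and substitute $t=Xu/j^2$. This gives
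\begin{equation}\label{Adef}
\mathcal L(X)=\sum_{a\in\Z}A_{a,X},\qquad
A_{a,X}=\frac1{2X}\sum_{j\ge1}\sum_{(c,d)\in\mathcal C_a}e\Big(\Tr\frac{l\bar d}{\delta c}\Big)I_a\Big(\frac{jc}{\sqrt X}\Big),
\end{equation}
where, for $v=(v_1,v_2)\in\R^2$,
\[
I_a(v)=\frac1{|v_1v_2|}\int_0^\infty g(u)V_1\Big(\frac{4\pi\sqrt{ul}}{\delta|v_1|}\Big)V_2\Big(\frac{4\pi\sqrt{ul'}}{\delta|v_2|}\Big)e\Big(\frac{au}{v_1v_2}\Big)du .
\]
The functions $I_a$ are smooth and are supported in a fixed compact subset of $(\R^\times)^2$. By integration by parts in $u$, the function $I_a$ and each of its derivatives is $O((1+|a|)^{-Q})$ for every $Q$.

\section{Evaluation of $A_{a,X}$}

\subsection{The term $a=0$}

\begin{prop}\label{zero}
We have
\[
A_{0,X}=\sum_{r|l}\mathbf 1_{m_r=1}\int_0^\infty V_1(x)V_2(x)\frac{dx}x+O(X^{-M}).
\]
\end{prop}

\begin{proof}
Here $d/c\in\Q$. So the elements of $\mathcal C_0$ are uniquely of the form $\eta\cdot(c_0,d_0)$ with $\eta\in\OO^\times$, an integer $c_0\ge1$, and $d_0\in(\Z/c_0)^\times$. The exponential in \eqref{Adef} is $e(b_\eta\bar d_0/c_0)$, where $b_\eta=\Tr(l\eta^{-2}/\delta)\in\Z$. For fixed $q=jc_0$, the fractions $\bar d_0/c_0$ run once through $q^{-1}\Z/\Z$. Therefore
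\[
A_{0,X}=\frac1{2X}\sum_\eta\sum_{q\ge1,\ q|b_\eta}q\,I_0\Big(\frac{q\eta}{\sqrt X}\Big).
\]
The support of $I_0$ confines $\eta$ to a finite set independent of $X$, and it forces $q\asymp\sqrt X$. For large $X$, only the units with $b_\eta=0$ remain. These are the units for which $l=r\eta^2$ with $r$ a positive integer. There are two of them if some $m_r$ equals $1$, and none otherwise. By Poisson summation in $q$, each contributes, up to $O(X^{-M})$,
\[
\frac12\int_0^\infty sI_0(s\eta)\,ds=\frac12\int_0^\infty V_1(x)V_2(x)\frac{dx}x.\qedhere
\]
\end{proof}

\subsection{The terms $a\ne0$}
For $a\ge1$ put
\[
T_a(l)=\sum_{\substack{\rho\in\OO/a\delta\OO\\ \N\rho\equiv1\ (aD)}}e\Big(\frac{\Tr(l\rho)}{aD}\Big).
\]

\begin{prop}\label{nonzero}
Uniformly for $a\ge1$,
\[
A_{a,X}+A_{-a,X}=\frac{2\pi}{a\sqrt D}\,T_a(l)\,W\Big(\frac{4\pi\sqrt{ll'}}{aD}\Big)+O(a^{-2}X^{-M}).
\]
\end{prop}

\begin{proof}
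Let $a\ne0$ have either sign. By Lemma \ref{lattice},
\[
e\Big(\Tr\frac{l\bar d}{\delta c}\Big)=e\Big(-\frac{\Tr(l\rho)}{aD}\Big)\,e\Big(\frac{\Tr(lc'/c)}{aD}\Big).
\]
The last factor does not change when $c$ is replaced by $jc$. Moreover, every nonzero vector of $\Lambda_\rho$ is uniquely of the form $jc$ with $j\ge1$ and $c$ primitive. Hence
\begin{equation}\label{full}
A_{a,X}=\frac12\sum_{\rho\in R_a}e\Big(-\frac{\Tr(l\rho)}{aD}\Big)\cdot\frac1X\sum_{v\in\Lambda_\rho}F_a\Big(\frac v{\sqrt X}\Big),
\end{equation}
where $F_a(v)=I_a(v)\,e\big((lv_2/v_1+l'v_1/v_2)/(aD)\big)$, extended by zero to the axes.

The function $F_a$ has the support and the bounds stated for $I_a$. So its Fourier transform satisfies $\widehat F_a(\xi)\ll|a|^{-2M-3}|\xi|^{-2M}$. Since $\Lambda_\rho\supset a\OO$, the dual lattice $\Lambda_\rho^*$ lies in $(a\delta)^{-1}\OO$. Poisson summation now gives
\begin{equation}\label{poisson}
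\frac1X\sum_{v\in\Lambda_\rho}F_a\Big(\frac v{\sqrt X}\Big)=\sum_{\xi\in\Lambda_\rho^*}\frac{\widehat F_a(\sqrt X\xi)}{|a|\sqrt D}=\frac{\widehat F_a(0)}{|a|\sqrt D}+O(a^{-4}X^{-M}).
\end{equation}

To compute $\widehat F_a(0)$, put $z=4\pi\sqrt{ll'}/(aD)$ and substitute $x=4\pi\sqrt{ul}/(\delta v_1)$, $y=4\pi\sqrt{ul'}/(\delta v_2)$. The $u$-integral separates and equals $1$, leaving
\[
\widehat F_a(0)=\iint_{\R^2}V_1(|x|)V_2(|y|)\exp\Big(\frac i2\Big(\frac{xy}z+\frac{zx}y+\frac{zy}x\Big)\Big)\frac{dx\,dy}{|xy|}=4\pi W(|z|).
\]
Insert this and \eqref{poisson} into \eqref{full}, and note that $|R_a|\le a^2D$. Finally let $a\ge1$. If $\N\rho\equiv1\pmod{aD}$, then $\rho\equiv\pm1\pmod\delta$. So the range of summation in $T_a(l)$ is the disjoint union of $-R_a$ and $R_{-a}$, and the exponential sums for $a$ and $-a$ add up to $T_a(l)$.
\end{proof}

\section{From the sums $T_a(l)$ to Kloosterman sums}\label{zag}

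The next statement is the case $(l,D)=1$ of Zagier's identity \cite{Z}.

\begin{prop}\label{zagier}
For $a\ge1$,
\[
T_a(l)=\frac1{\sqrt D}\sum_{r|l,\ r|a}r\,S_\chi(m_r,1;aD/r).
\]
\end{prop}

\begin{proof}
Put $q=aD$. Milgram's formula \cite[Appendix 4]{MH} concerns a lattice $\Lambda$ with a nondegenerate integer-valued quadratic form $P$ of signature $(s_+,s_-)$. It states that
\[
\sum_{x\in\Lambda^\#/\Lambda}e(P(x))=|\Lambda^\#/\Lambda|^{1/2}e\big((s_+-s_-)/8\big),
\]
where $\Lambda^\#$ is the dual for the pairing $P(x+y)-P(x)-P(y)$. Take $\Lambda=\OO$ and $P=a\N$, so that $\Lambda^\#=(a\delta)^{-1}\OO$ and $s_+=s_-=1$. We obtain the case $b=-1$ of
\begin{equation}\label{gauss}
\sum_{\rho\bmod a\delta}e(b\,\N\rho/q)=\chi(b)\,a\sqrt D,\qquad(b,q)=1 .
\end{equation}
The other cases follow by Galois conjugation in $\Q(e(1/q))$.

Detecting the norm condition by additive characters, we have
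\[
T_a(l)=\frac1q\sum_{b\bmod q}e(-b/q)\,\mathcal G(b),\qquad\mathcal G(b)=\sum_{\rho\bmod a\delta}e\Big(\frac{b\,\N\rho+\Tr(l\rho)}q\Big).
\]
Let $r=(b,q)$. For $x\in\OO$, the shift $\rho\mapsto\rho+qx/r$ multiplies $\mathcal G(b)$ by $e(\Tr(lx)/r)$. So $\mathcal G(b)=0$ unless $r\mid\delta l$. As $l$ is prime to $D$, this forces $D\nmid r$, and hence $r\mid l$ and $r\mid a$.

Write $(a,b,l,q)=r\cdot(a_1,b_1,l_1,q_1)$. The summand of $\mathcal G(b)$ depends only on $\rho$ modulo $a_1\delta$, and
\[
b_1\N\rho+\Tr(l_1\rho)\equiv b_1\N(\rho+\bar b_1l_1')-\bar b_1m_r\pmod{q_1}.
\]
By \eqref{gauss}, $\mathcal G(b)=r^2a_1\sqrt D\,\chi(b_1)e(-\bar b_1m_r/q_1)$. Summing over $b_1\in(\Z/q_1)^\times$ and over $r$, and using $\chi(-1)=1$, gives the result.
\end{proof}

\section{The convolution of Bessel transforms}\label{conv}

\begin{proof}[Proof of Proposition \ref{bessel}]
We have $W(z)\ll z^Q$ for $z\le1$ and every $Q$, by integration by parts in $x$. We have $W(z)\ll z^{-1/2}$ for $z\ge1$, by the second derivative test in $x$. Hence $h(W,\nu)$ is entire, as are the $h(V_j,\nu)$.

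Put $E(x)=e^{ix/2}$. For real $p,q\ne0$, the integral below converges at $0$ and at $\infty$, and uniformly in $t\in\R$ and in the interval $I\subset\R^+$,
\begin{equation}\label{vdc}
\int_IE(pu+q/u)\,u^{2it}\frac{du}u\ll1+\big|\log|pq|\big| .
\end{equation}
This is again the second derivative test: after the substitution $u=|q/p|^{1/2}e^s$, the second derivative of the phase is at least $|pq|^{1/2}|\sinh s|$ in absolute value.

Extend $V_1,V_2,W$ evenly to $\R^\times$, and give $\R^\times$ the measure $d^\times x=dx/(2|x|)$. For $U\in\{V_1,V_2,W\}$ set
\[
\widetilde U(u)=\frac1\pi\int U(x)E(xu+x/u)\,d^\times x .
\]
The Mehler--Sonine integral \cite[\S6.21]{W} gives
\begin{equation}\label{MS}
\pi B_{it}(x)=\int_\R\cos(x\cosh s)e^{2its}\,ds=\int E(xu+x/u)|u|^{2it}\,d^\times u .
\end{equation}
By \eqref{vdc} and dominated convergence,
\begin{equation}\label{mellin}
h(U,it)=\lim_{R\to\infty}\int_{1/R<|u|<R}\widetilde U(u)|u|^{2it}\,d^\times u .
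\end{equation}
Now $\widetilde V_j$ is a Schwartz function of $u+1/u$. So $h(V_j,\nu)=\int\widetilde V_j(u)|u|^{2\nu}d^\times u$ for all $\nu$, and this decays rapidly in vertical strips. The decay along $\frac12+\Z$ follows from $|J_n(x)|\le(x/2)^n/n!$.

From the definitions, with the inner integrations done first,
\begin{align*}
\pi^2\,\widetilde W(w)&=\iint V_1(x)V_2(y)\int E\Big(\Big(\frac xy+\frac yx+w+\frac1w\Big)z+\frac{xy}z\Big)d^\times z\,d^\times x\,d^\times y,\\
\pi^2\!\int\widetilde V_1(u)\widetilde V_2\Big(\frac wu\Big)d^\times u&=\iint V_1(x)V_2(y)\int E\Big(\Big(x+\frac yw\Big)u+\frac{x+yw}u\Big)d^\times u\,d^\times x\,d^\times y .
\end{align*}
In both inner integrals, the two coefficients have the product $(x+y/w)(x+yw)$. The logarithm of its absolute value is locally integrable in $(x,y)$, so \eqref{vdc} justifies both interchanges by dominated convergence. By rescaling the variable, $\int E(pu+q/u)\,d^\times u$ depends only on $pq$. The two lines are therefore equal, and \eqref{mellin} gives $h(W,\nu)=h(V_1,\nu)h(V_2,\nu)$ for imaginary $\nu$. The same then holds for all $\nu$ by analytic continuation.

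Finally, $B_\nu(x)\ll1+|\log x|$ on the support of $d^*\nu$, by \eqref{vdc}, \eqref{MS} and $|J_n|\le1$. So for $F\in\{V_1,W\}$ and $U\in C_0^\infty(\R^+)$, formula \eqref{ST} and Fubini's theorem give
\[
\int_0^\infty F(x)U(x)\frac{dx}x=\int h(F,\nu)h(U,\nu)\,d^*\nu .
\]
Taking $F=W$ and letting $U$ vary proves the first displayed formula of the proposition. Taking $F=V_1$ and $U=V_2$ proves the second.
\end{proof}

\section{The contribution of the continuous spectrum}\label{cont}

\begin{prop}\label{eis}
The left side of Theorem \ref{main}(2) equals
\[
\frac{4\pi^2}D\sum_{k\ge1}\frac{\varphi(i\mu_k)\lambda_{k,0}(l)}{L(1,\chi)L_k(1)}+\frac{4\pi}D\int_\R\frac{\varphi(it)\lambda_{0,it}(l)}{|L(1+2it,\chi)|^2}\,dt+O(X^{-M}).
\]
\end{prop}

\begin{proof}
We use the classical facts about Hecke L-functions \cite[Chapter 5]{IK}. The function $L_k$ is entire for $k\ne0$, and $L_0(s)=\zeta(s)L(s,\chi)$. Away from the pole, $L_k(s)$ is polynomially bounded in $|k|+|\Im s|$ in vertical strips, and so is $1/L_k(s)$ in $\Re s\ge1$.

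The factorizations $\fb\fc=(n)$ of a positive integer are uniquely of the form $\fb=u\fa$, $\fc=v\fa'$, where $u,v$ are positive integers, $n=uv\,\N\fa$, and $\fa$ has no rational integer divisor greater than $1$. Multiplication by $\zeta(2s)$ removes the last condition, so
\[
\zeta(2s)\sum_{n\ge1}\lambda_{k,\nu}(n)n^{-s}=\zeta(s-2\nu)\zeta(s+2\nu)L_k(s).
\]
Let $G(s)=\int_0^\infty g(x)x^{s-1}dx$, so that $G(1)=1$, and let $\nu=it\ne0$. Apply Mellin inversion and move the contour to $\Re s=1-M$. We cross poles at $s=1\pm2it$, and also at $s=1$ if $k=0$. Since $|L_k(1+2it)|^2=L_k(1+2it)L_k(1-2it)$, we get
\begin{multline}\label{res}
\frac1X\sum_{j,n\ge1}g(j^2n/X)\frac{\lambda_{k,it}(n)}{|L_k(1+2it)|^2}\\
=Z_k(it)+Z_k(-it)+\frac{\mathbf 1_{k=0}\,L(1,\chi)}{|L(1+2it,\chi)|^2}+O\big((1+|k|+|t|)^CX^{-M}\big),
\end{multline}
where $C$ depends on $M$, and
\[
Z_k(\nu)=G(1+2\nu)X^{2\nu}\frac{\zeta(1+4\nu)}{L_k(1-2\nu)} .
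\]

To obtain the left side of Theorem \ref{main}(2), we multiply \eqref{res} by $\frac{4\pi}{DL(1,\chi)}\Phi_k(it)$, integrate over $t$ and sum over $k$, where
\[
\Phi_k(\nu)=h(V_1,\nu+i\mu_k)h(V_2,\nu-i\mu_k)\lambda_{k,\nu}(l).
\]
By Proposition \ref{bessel}, $\Phi_k$ is entire and decays rapidly in $|k|+|\Im\nu|$ in vertical strips. So the last two terms of \eqref{res} give the integral and the error term in the proposition.

The function $Z_k$ is holomorphic in $\Re\nu\le0$, except for a simple pole at $0$ with residue $1/(4L_k(1))$ when $k\ne0$. Also $Z_{-k}=Z_k$ and $\Phi_{-k}(-\nu)=\Phi_k(\nu)$. Moving the contour to $\Re\nu=-M/2$ picks up half of the residue, and we find
\begin{align*}
\sum_k\int_\R\Phi_k(it)\big(Z_k(it)+Z_k(-it)\big)dt&=2\sum_k\mathrm{PV}\!\int_\R\Phi_k(it)Z_k(it)\,dt\\
&=2\pi\sum_{k\ne0}\frac{\Phi_k(0)}{4L_k(1)}+O(X^{-M}).
\end{align*}
As $\Phi_{\pm k}(0)=\varphi(i\mu_k)\lambda_{k,0}(l)$, this gives the sum over $k\ge1$.
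\end{proof}

\section{Assembling the proof}\label{final}

\subsection{Coefficients over $\K$ and over $\Q$}

\begin{lemma}\label{coef}
We have $\lambda_{0,\nu}(l)=\sum_{r|l}\tau_\nu(m_r)$, and $\lambda_{k,0}(l)=\sum_{r|l}\lambda_{\theta_k}(m_r)$ for $k\ge1$.
\end{lemma}

\begin{proof}
By multiplicativity we may assume that $ll'$ is a power of a prime $p\ne D$. For $\lambda=\tau_\nu$ or $\lambda_{\theta_k}$ we have $\lambda(p^m)=\sum_{i+j=m}\alpha^i\beta^j$ with $\alpha\beta=\chi(p)$. In the first case $(\alpha,\beta)=(\chi(p)p^\nu,p^{-\nu})$. In the second case $(\alpha,\beta)$ is $(\omega_k(\fp),\omega_k(\fp'))$ if $(p)=\fp\fp'$ splits, and $(1,-1)$ if $p$ is inert.

If $p$ splits and $(l)=\fp^m\fp'^n$, the Hecke relation gives
\[
\sum_{r|l}\lambda(m_r)=\sum_{0\le i\le\min(m,n)}\lambda(p^{m+n-2i})=\lambda(p^m)\lambda(p^n).
\]
If $p$ is inert and $(l)=(p^m)$, put $s_m=\sum_{i+j=m}\alpha^{2i}\beta^{2j}$ and $s_{-1}=0$. Then $\lambda(p^{2i})=s_i-s_{i-1}$, so the sum over $r$ telescopes to $s_m$. In each case the result is $\lambda_{0,\nu}(l)$, respectively $\lambda_{k,0}(l)$, by definition.
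\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (2) follows from Proposition \ref{eis}, Lemma \ref{coef} and \eqref{theta}.

For part (1), insert Propositions \ref{zero}, \ref{nonzero} and \ref{zagier} into \eqref{Adef}, and put $q=aD/r$. Up to $O(X^{-M})$, we find that $\mathcal L(X)$ equals
\[
2\pi\sum_{r|l}\bigg(\frac{\mathbf 1_{m_r=1}}{2\pi}\int_0^\infty V_1(x)V_2(x)\frac{dx}x+\sum_{q\ge1,\ D|q}\frac{S_\chi(m_r,1;q)}q\,W\Big(\frac{4\pi\sqrt{m_r}}q\Big)\bigg).
\]
By Proposition \ref{bessel}, the function $\varphi=h(W,\cdot)$ is admissible in \eqref{KQ}, and the expression in large parentheses is the right side of \eqref{KQ} with $m=m_r$. Therefore
\[
\mathcal L(X)=2\pi\sum_{r|l}\Big(\sum_f\varphi(\nu_f)c_{m_r}(f)\overline{c_1(f)}+CSC^\Q_{m_r,1}(\varphi)\Big)+O(X^{-M}).
\]
Subtracting part (2) leaves part (1).\qed

\end{document}
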